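# A short proof of weak disorder and diffusivity for crossing random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioffe and Velenik studied a walk crossing a weak random potential in $\mathbb Z^{d+1}$, $d\ge3$. They proved that the ratio of the quenched and annealed partition functions converges, that the limit is positive on the infinite cluster, and that the endpoint is diffusive in probability. We give a short, self-contained proof that uses neither Ornstein–Zernike theory nor any estimate on pairs of interacting paths. It also gives diffusivity almost surely, with convergence of all moments.

## 1. The theorem

Fix $d\ge3$ and $\lambda>\log(2d+2)$. Write $x=(x^\perp,h(x))\in\mathbb Z^d\times\mathbb Z$, call $h(x)$ the height of $x$, and let $L_n=\{x:h(x)=n\}$. A *path* is a nearest-neighbour sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ with $\gamma_0=0$. Its length is $|\gamma|=n$ and its endpoint is $X_\gamma=\gamma_n$.

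Let $(w(x))_{x\in\mathbb Z^{d+1}}$ be i.i.d. with values in $[0,1]$, and put
$$
\varepsilon=1-\mathbb Ew(0),\qquad Y_x(\gamma)=\prod_{i=1}^{|\gamma|}w(x+\gamma_i),\qquad D_N=\sum_{\gamma:\,X_\gamma\in L_N}e^{-\lambda|\gamma|}Y_0(\gamma).
$$
When $D_N>0$, the quenched measure $\mu_N$ gives each path ending in $L_N$ a probability proportional to $e^{-\lambda|\gamma|}Y_0(\gamma)$. The annealed measure uses $\mathbb EY_0(\gamma)$ instead. Call $x$ *open* if $w(x)>0$, and let $\mathrm{Cl}_\infty$ be the infinite open cluster.

**Theorem.** *There is $\varepsilon_0=\varepsilon_0(\lambda,d)>0$ such that the following holds whenever $\varepsilon\le\varepsilon_0$.*

**(A)** *The ratio $D_N/\mathbb ED_N$ converges almost surely and in $L^2$. Its limit is almost surely positive on $\{0\in\mathrm{Cl}_\infty\}$. Moreover, $e^{\xi N}\mathbb ED_N$ has a finite positive limit for some $\xi>0$. In particular, the quenched free energy exists on $\{0\in\mathrm{Cl}_\infty\}$ and equals the annealed one.*

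**(B)** *There is a nonrandom $s>0$ such that, almost surely on $\{0\in\mathrm{Cl}_\infty\}$, the law of $X_\gamma^\perp/\sqrt N$ under $\mu_N$ converges to $\mathcal N(0,s^2\mathrm{Id})$, weakly and with all moments. The same holds under the annealed measure, with the same $s$.*

For a potential $V\in[0,\infty]$, take $w=e^{-\beta V}$, with $w=0$ where $V=\infty$. Then $\varepsilon\to\mathbb P(V=\infty)$ as $\beta\downarrow0$. So the theorem applies for all $\beta$ below some $\beta_0>0$ whenever $\mathbb P(V=\infty)\le\varepsilon_0/2$, with no moment assumption on $V$. It therefore contains Theorems A and B of Ioffe and Velenik [7]. As in their proof, the law of $V$ is fixed before $\beta_0$ is chosen, since only the product $\beta V$ enters the model.

### Previous results

Flury [3] and Zygouras [13] proved equality of the free energies under additional assumptions on $V$. Ioffe and Velenik [7] proved (A). They also obtained the weak convergence and the second moment in (B) in probability, and left almost sure convergence open.

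Their proof imports a cone decomposition and a mass gap from Ornstein–Zernike theory [6]. Its central estimate treats two interacting replicas by synchronized random walks and a local limit theorem. Separate arguments then handle a random generating function, the end pieces of the path, complex tilts, and positivity.

The later treatments [5, 8, 9] give an almost sure central limit theorem for the related model of fixed-length paths with a drift. They keep the Ornstein–Zernike input and a two-replica estimate, and add McLeish's maximal inequality for mixingales. I know of no simpler proof than these, and of no earlier proof of the almost sure statement (B) for crossing walks.

### What is new

We write the partition function as the solution of a renewal equation with a noise term, and we **split the noise according to the shape of a single piece of path**. For a fixed shape of length $\ell$, and starting points in a fixed coset of $\ell\mathbb Z^{d+1}$, the noise is an exact martingale (Lemma 3). The cost of this splitting is polynomial in $\ell$, while long shapes have exponentially small total weight.

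The two-replica analysis is thereby replaced by one inequality of the form $\|u\|\le C+C\sqrt\varepsilon\,\|u\|$. The same martingales give almost sure convergence. Positivity follows from the one-step equation for the limit, and (B) follows by taking moments of the renewal equation. No mass gap is imported: all we need about cut times is an elementary fact on a biased walk on $\mathbb Z$ (Lemma 1).

Several ingredients are borrowed. Cutting paths at hyperplanes goes back to Kesten [10] and was used for this model in [3, 13]. Lemma 1 is the usual regeneration argument, as in [12]. Formula (9) is Sinai's expansion [11], as adapted in [7]. Splitting a finitely dependent family into independent ones is classical [4]. Bolthausen [1] used moments and Kronecker's lemma for directed polymers.

Apart from textbook facts, we use only that i.i.d. site percolation on $\mathbb Z^{d+1}$ has almost surely at most one infinite cluster [2]. This is already implicit in the statement.

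**Conventions.** Constants $c,C,c_1,C_1>0$ depend only on $\lambda$ and $d$. For vectors, $|\cdot|$ is the supremum norm. The coordinate vectors are $\mathsf e_1,\dots,\mathsf e_d$ and $\mathsf e=\mathsf e_{d+1}$.

## 2. A renewal equation with noise

A time $k$ with $0\le k<|\gamma|$ is a *cut* of a finite or infinite path $\gamma$ if
$$
h(\gamma_i)\le h(\gamma_k)<h(\gamma_j)\qquad\text{whenever } i\le k<j .
$$
A finite path is *tall* if it ends at its maximal height. We use three sets of finite paths:

- $\mathcal I$, the paths with no cut, including the path of length $0$;
- $\mathcal P$, the paths that have $0$ as their only cut;
- $\mathcal P^*$, the tall paths in $\mathcal P$.

Splitting at the last cut writes each finite path outside $\mathcal I$ as a tall path followed by a translate of some $\eta\in\mathcal P$. Conversely, every such concatenation has its last cut at the junction. It is tall if and only if $\eta$ is tall.

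Choose $\xi_0>0$ with $2d+2\cosh\xi_0=e^\lambda$. Then $p(\gamma)=e^{-\lambda|\gamma|+\xi_0h(X_\gamma)}$ is the probability that a random walk with upward drift begins with $\gamma$.

**Lemma 1.** *We have $\sum_{\eta\in\mathcal P^*}p(\eta)=1$. For some $a=a(\lambda,d)>0$,*
$$
\sum_{\gamma\in\mathcal I\cup\mathcal P}p(\gamma)e^{4a|\gamma|}<\infty .
$$

*Proof.* Let $P$ be the law of the walk, $H_n$ its height, and $b=EH_1\in(0,1)$. Put
$$
\rho=\inf\{j\ge1:H_j\le0\},\qquad \sigma=\inf\{j\ge\rho:H_j=\max_{i\le j}H_i\}.
$$
As the drift is positive, the events $\{\rho=\infty\}$ and $\{\sigma=\infty\}$ agree almost surely and have probability $\pi_0>0$. If $\rho\le bn/2$ and $\sigma>n$, then $H_n\le\max_{i\le\rho}H_i\le bn/2$. Chernoff's bound therefore gives
$$
P(n<\sigma<\infty)\le P(H_n\le bn/2)+\sum_{j>bn/2}P(H_j\le0)\le Ce^{-cn}.
$$
Hence $\kappa=E[e^{5a\sigma};\sigma<\infty]<1$ for small $a>0$.

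Restart the walk at time $\sigma$ and repeat, obtaining times $0=\sigma_0<\sigma_1<\cdots$ until one is infinite. At each finite $\sigma_i$ the height is at its running maximum, so the last finite $\sigma_i$ is a cut. Thus the first cut $\tau$ satisfies $Ee^{5a\tau}\le\sum_{i\ge0}\kappa^i<\infty$.

If the first $n$ steps form a path in $\mathcal I$, then $\tau\ge n$. This proves the bound for $\mathcal I$. Deleting the first step, which must be $\mathsf e$, maps $\mathcal P$ injectively into $\mathcal I$. This proves the bound for $\mathcal P$.

Finally, if $0$ is a cut, there is almost surely a next cut, by the above applied after the first step. By the Markov property, the probability that $0$ is a cut and the path up to the next cut is $\eta$ equals $p(\eta)\pi_0$ for $\eta\in\mathcal P^*$, and zero otherwise. Summing gives $\pi_0=\pi_0\sum_{\mathcal P^*}p(\eta)$. ∎

Fix such an $a$, with $a<\lambda-\log(2d+2)$.

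**Normalization.** Since $0\le1-Y_0(\gamma)\le\min\{1,\sum_{i\ge1}(1-w(\gamma_i))\}$, we have
$$
1-\varepsilon|\gamma|\le\mathbb EY_0(\gamma)\le1,\qquad \operatorname{Var}Y_0(\gamma)\le\varepsilon|\gamma|. \tag{1}
$$
By Lemma 1, the function
$$
\Phi(\theta)=\sum_{\eta\in\mathcal P^*}p(\eta)e^{\theta h(X_\eta)}\,\mathbb EY_0(\eta)
$$
is continuous on $[0,a]$, with $\Phi(0)\le1$ and $\Phi(a)\ge e^a(1-C\varepsilon)$. We assume $\varepsilon\le1/4$ is so small that $\Phi(a)\ge1$, and choose $\theta\in[0,a]$ with $\Phi(\theta)=1$. Set $\xi=\xi_0+\theta$ and
$$
W_x(\gamma)=e^{-\lambda|\gamma|+\xi h(X_\gamma)}Y_x(\gamma)\le p(\gamma)e^{a|\gamma|}. \tag{2}
$$

**The equation.** For $y$ in the half-space $\mathbb H=\{h\ge0\}$, define
$$
Z(y)=\sum_{\gamma:\,X_\gamma=y}W_0(\gamma),\qquad
\tilde I(y)=\sum_{\gamma\in\mathcal I:\,X_\gamma=y}W_0(\gamma),\qquad
\tilde q(y)=\sum_{\eta\in\mathcal P:\,X_\eta=y}\mathbb EW_0(\eta).
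$$
Let $u(y)$, $I(y)$ and $q(y)$ be the same three sums restricted to tall paths. All six functions are set to zero outside $\mathbb H$. For $\eta\in\mathcal P$, put
$$
\Delta_\eta(x)=u(x)\bigl(W_x(\eta)-\mathbb EW_0(\eta)\bigr).
$$
Split each path at its last cut, and write the weight of the last piece as its mean plus its fluctuation. This gives
$$
u=\zeta+u*q,\qquad Z=\tilde\zeta+u*\tilde q, \tag{3}
$$
where $*$ denotes convolution and
$$
\zeta(y)=I(y)+\sum_{\eta\in\mathcal P^*}\Delta_\eta(y-X_\eta),\qquad
\tilde\zeta(y)=\tilde I(y)+\sum_{\eta\in\mathcal P}\Delta_\eta(y-X_\eta).
$$

By the choice of $\theta$, the function $q$ is a probability distribution on $\{h\ge1\}$. Both $q$ and $\tilde q$ are invariant under permutations and sign changes of the first $d$ coordinates. Lemma 1 and (2) give, in every environment,
$$
\sum_y\bigl(\tilde I(y)+\tilde q(y)\bigr)e^{3a|y|}\le C, \tag{4}
$$
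and the same bound holds for $I\le\tilde I$ and $q\le\tilde q$. The paths $(0,\mathsf e)$ and $(0,\mathsf e,\mathsf e+\mathsf e_j)$ belong to $\mathcal P^*$, so (1) gives
$$
q(\mathsf e)\ge c,\qquad q(\mathsf e+\mathsf e_j)\ge c\quad(1\le j\le d). \tag{5}
$$
We also have the crude deterministic bound
$$
\sum_{0\le h(y)\le N}Z(y)e^{a|y|}\le e^{\xi N}\sum_{n\ge0}(2d+2)^ne^{-(\lambda-a)n}<\infty. \tag{6}
$$
Together with (2) and Lemma 1, it shows that the sums below over finitely many levels converge absolutely, with deterministic bounds. We may therefore rearrange them freely.

## 3. The $L^2$ estimate

For a possibly random function $F$ on $\mathbb H$, let $\|F\|^2=\sum_{x\in\mathbb H}\mathbb E[F(x)^2]$. We use the weight
$$
\psi(x)=\exp\Bigl(a|x^\perp|/\sqrt{1+h(x)}\Bigr),\qquad x\in\mathbb H .
$$
It satisfies $\psi(x+y)\le\psi(x)\psi(y)$ and $\psi(x)\le e^{a|x|}$. The weight is needed only for (B); for (A) one may take $\psi\equiv1$.

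Let $G=\sum_{j\ge0}q^{*j}$ be the Green function of $q$. The next lemma is the only place where $d\ge3$ is used.

**Lemma 2.** $\|\psi G\|\le C$.

*Proof.* For $t\in[0,a]$ and $k\in[-\pi,\pi]^d$, write
$$
\hat F_n(t,k)=\sum_{x\in L_n}F(x)e^{tx_1+ik\cdot x^\perp}.
$$
Since $\sum_xq(x)x_1=0$, the inequality $e^y\le1+y+y^2e^{|y|}$ and (4) give
$$
\sum_{n\ge1}\hat q_n(t,0)e^{rn}\le1+C_1(t^2+r)\qquad(0\le r\le a).
$$
Choose $j$ with $|k_j|=|k|$. Using (5), separate mass $c$ from each of the terms at $\mathsf e$ and $\mathsf e+\mathsf e_j$. This gives
$$
|\hat q_1(t,k)|\le\hat q_1(t,0)-c\bigl(2-|1+e^{ik_j}|\bigr)\le\hat q_1(t,0)-c_1|k|^2 .
$$
Take $r=\min\{a/\pi^2,\,c_1/C_1\}\,|k|^2$. The two bounds yield
$$
\sum_{n\ge1}|\hat q_n(t,k)|e^{rn}\le1+C_1t^2 .
$$
Now $\hat G_0=1$ and $\hat G_n=\sum_{l=1}^n\hat q_l\hat G_{n-l}$ for $n\ge1$. By induction,
$$
|\hat G_n(t,k)|\le(1+C_1t^2)^ne^{-rn}.
$$
Take $t=a/\sqrt{1+n}$, so that $(1+C_1t^2)^n\le C$. Symmetry and Parseval's identity give
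$$
\sum_{x\in L_n}\psi(x)^2G(x)^2\le2d\sum_{x\in L_n}e^{2tx_1}G(x)^2
\le C\int_{[-\pi,\pi]^d}e^{-cn|k|^2}\,dk\le\frac{C}{(1+n)^{d/2}} .
$$
This is summable in $n$. ∎

For $\eta\in\mathcal P$, set $\delta_\eta=2|\eta|^{d+1}\sqrt{\operatorname{Var}W_0(\eta)}$. By (1) and the definition of $W$, we have $\sqrt{\operatorname{Var}W_0(\eta)}\le p(\eta)e^{a|\eta|}\sqrt{\varepsilon|\eta|}$. So Lemma 1 gives
$$
\sum_{\eta\in\mathcal P}\delta_\eta\,\psi(X_\eta)\le C\sqrt\varepsilon. \tag{7}
$$

**Lemma 3 (one shape at a time).** *Let $\eta\in\mathcal P$. Let $g:\mathbb H\to\mathbb R$ be deterministic, with $g/\psi$ bounded and $\|gu\|<\infty$. Then*
$$
M_N=\sum_{0\le h(x)\le N}g(x)\Delta_\eta(x)
$$
*converges almost surely as $N\to\infty$, and*
$$
\bigl\|\sup_N|M_N|\bigr\|_{L^2(\mathbb P)}\le\delta_\eta\|gu\|. \tag{8}
$$

*Proof.* Let $\ell=|\eta|$ and $\mathcal F_n=\sigma(w(x):h(x)\le n)$. The variable $u(x)$ is $\mathcal F_{h(x)}$-measurable, because it counts only tall paths. The variable $W_x(\eta)$ depends only on the sites $x+\eta_1,\dots,x+\eta_\ell$. These have heights in $(h(x),h(x)+\ell]$ and form a set of diameter less than $\ell$.

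Fix a coset $\Lambda$ of $\ell\mathbb Z^{d+1}$. For distinct $x\in\Lambda$, these sets are disjoint. Hence
$$
\sum_{x\in\Lambda\cap L_n}g(x)\Delta_\eta(x)
$$
is $\mathcal F_{n+\ell}$-measurable and, conditionally on $\mathcal F_n$, is a sum of independent centred variables. Its second moment is
$$
\operatorname{Var}W_0(\eta)\sum_{x\in\Lambda\cap L_n}g(x)^2\,\mathbb E[u(x)^2].
$$
The levels that meet $\Lambda$ are $\ell$ apart, so these sums are the increments of an $L^2$-bounded martingale. It converges almost surely. By Doob's inequality, the supremum of its absolute value has $L^2$ norm at most $2\sqrt{\operatorname{Var}W_0(\eta)}\,\|gu\|$. Now sum over the $\ell^{d+1}$ cosets. ∎

**Proposition 4.** *If $\varepsilon\le\varepsilon_0(\lambda,d)$, then $\|\psi u\|<\infty$.*

*Proof.* Iterate the first equation in (3). On each level the iteration terminates, since $q$ is supported on $\{h\ge1\}$. We obtain $u=\zeta*G$, that is,
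$$
u=I*G+\sum_{\eta\in\mathcal P^*}R_\eta,\qquad R_\eta(y)=\sum_xG(y-x-X_\eta)\Delta_\eta(x). \tag{9}
$$
Put $\psi_N=\psi\mathbf 1_{\{h\le N\}}$. For $x\in\mathbb H$ and $y-x-X_\eta\in\mathbb H$, we have
$$
\psi_N(y)\le\psi_N(x)\,\psi(X_\eta)\,\psi(y-x-X_\eta).
$$
For each $y$, apply (8) to $g(x)=G(y-x-X_\eta)$, which is bounded and supported on finitely many levels of $\mathbb H$. This gives
$$
\|\psi_NR_\eta\|^2\le\delta_\eta^2\sum_{x,y}\psi_N(y)^2G(y-x-X_\eta)^2\,\mathbb E[u(x)^2]
\le\bigl(\delta_\eta\psi(X_\eta)\,\|\psi G\|\,\|\psi_Nu\|\bigr)^2 .
$$
Young's inequality and (4) give $\|\psi\cdot(I*G)\|\le C\|\psi G\|$. By (9), (7) and Lemma 2,
$$
\|\psi_Nu\|\le C+C\sqrt\varepsilon\,\|\psi_Nu\| .
$$
The left side is finite by (6), as $u\le Z$. Choose $\varepsilon_0$ small enough that the normalization of Section 2 applies and $C\sqrt{\varepsilon_0}\le1/2$. Then $\|\psi_Nu\|\le2C$ for every $N$. ∎

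From now on $\varepsilon\le\varepsilon_0$, and **convergence of random variables means convergence both almost surely and in $L^2$**, unless stated otherwise.

**Corollary 5.** *If $g$ is deterministic and $g/\psi$ is bounded, then the series $\sum_{n\ge0}\bigl(\sum_{y\in L_n}g(y)\zeta(y)\bigr)$ converges. The same holds for $\tilde\zeta$.*

*Proof.* We may assume $|g|\le\psi$. The $N$th partial sum is
$$
\sum_{0\le h(y)\le N}g(y)I(y)+\sum_{\eta\in\mathcal P^*}\ \sum_{0\le h(x)\le N-h(X_\eta)}g(x+X_\eta)\Delta_\eta(x).
$$
The first term converges by (4). For each $\eta$, Lemma 3 shows that the inner sum converges almost surely, and that the supremum over $N$ of its absolute value has $L^2$ norm at most $\delta_\eta\psi(X_\eta)\|\psi u\|$. By (7), the sum of these suprema belongs to $L^2$. Dominated convergence, first in $\eta$ and then under $\mathbb P$, proves the claim. For $\tilde\zeta$, replace $I,\mathcal P^*$ by $\tilde I,\mathcal P$. ∎

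## 4. Proof of (A)

We need two deterministic facts about sequences indexed by $n\ge0$. We state them in a normed space, so that they apply both pathwise and in $L^2$. Write $F_n=\sum_{x\in L_n}F(x)$, and let $m=\sum_n nq_n\in[1,\infty)$.

**Lemma 6.** *Let $f,g$ be sequences in a normed space, and let $\kappa\ge0$.*

*(i) If $N^{-\kappa}f_N\to z$ and $b$ is an absolutely summable real sequence, then $N^{-\kappa}(b*f)_N\to(\sum_jb_j)z$.*

*(ii) If $f_n=g_n+\sum_{j=1}^nq_jf_{n-j}$ for all $n\ge0$, and $N^{-\kappa}\sum_{n\le N}g_n\to z$, then $N^{-\kappa}f_N\to z/m$.*

*Proof.* Part (i) is dominated convergence.

For (ii), the series $Q(t)=\sum_nq_nt^n$ has radius of convergence greater than $1$, by (4). Since $q_1>0$, the only zero of $1-Q$ in the closed unit disc is the simple zero at $1$. Hence
$$
\frac{1-t}{1-Q(t)}=\sum_{j\ge0}b_jt^j
$$
is analytic in a neighbourhood of that disc. Thus $\sum_j|b_j|<\infty$ and $\sum_jb_j=1/m$. Comparing formal power series shows that $f$ is the convolution of $b$ with the partial sums of $g$. Apply (i). ∎

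**Convergence.** By Corollary 5 with $g=1$, the series $S=\sum_n\zeta_n$ converges and $\tilde\zeta_N\to0$. Sum (3) over $L_N$. Lemma 6 gives $u_N\to S/m$, and then
$$
e^{\xi N}D_N=Z_N\longrightarrow Z_\infty:=\frac Sm\sum_y\tilde q(y).
$$
Each $\Delta_\eta(x)$ is centred, so $\mathbb ES=\sum_y\mathbb EI(y)\ge1$, the path of length $0$ contributing $1$. Therefore
$$
e^{\xi N}\mathbb ED_N\to\mathbb EZ_\infty\in(0,\infty),\qquad D_N/\mathbb ED_N\to Z_\infty/\mathbb EZ_\infty .
$$

**Positivity.** Let $D_N^x$ and $\phi(x)\ge0$ denote $D_N$ and $Z_\infty$ in the shifted environment $w(x+\cdot)$. Splitting off the first step gives, for $N\ge2$,
$$
D_N^x=\sum_{y\sim x}e^{-\lambda}w(y)D^y_{N-h(y-x)},
$$
where the sum is over the neighbours of $x$. Multiply by $e^{\xi N}$ and let $N\to\infty$. Almost surely, for all $x$,
$$
\phi(x)=\sum_{y\sim x}e^{-\lambda+\xi h(y-x)}\,w(y)\phi(y). \tag{10}
$$

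Let $A=\{x:w(x)\phi(x)>0\}$. By (10), every open neighbour of a point of $A$ lies in $A$. So $A$ is a union of open clusters. Each of them is infinite, because $x\in A$ implies $D_N^x>0$ for all large $N$.

Since $\mathbb E\phi(0)>0$, equation (10) shows that $\mathbb P(A\ne\varnothing)>0$. This event is translation invariant, so it has probability one. By uniqueness of the infinite cluster, $A=\mathrm{Cl}_\infty$ almost surely. Thus $Z_\infty>0$ almost surely on $\{0\in\mathrm{Cl}_\infty\}$. ∎

## 5. Proof of (B)

Set
$$
s^2=\frac1m\sum_xq(x)x_1^2,
$$
which is positive by (5). Fix $v\in\mathbb Z^d$. Let $\alpha_k$ be the $k$th moment of $\mathcal N(0,s^2\,v\cdot v)$, so that
$$
\alpha_0=1,\qquad\alpha_1=0,\qquad\alpha_k=(k-1)s^2(v\cdot v)\,\alpha_{k-2}.
$$
Write $F_n^{(k)}=\sum_{x\in L_n}(v\cdot x^\perp)^kF(x)$. The binomial theorem turns (3) into identities between sequences:
$$
u^{(k)}=\zeta^{(k)}+\sum_{j=0}^k\binom kj\,q^{(j)}*u^{(k-j)},\qquad
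Z^{(k)}=\tilde\zeta^{(k)}+\sum_{j=0}^k\binom kj\,\tilde q^{(j)}*u^{(k-j)}. \tag{11}
$$
The sequences $q^{(j)}$ and $\tilde q^{(j)}$ are absolutely summable by (4). By symmetry, $q^{(1)}=0$ and $\sum_nq_n^{(2)}=ms^2(v\cdot v)$.

The function $g(x)=(v\cdot x^\perp)^k(1+h(x))^{-k/2}$ is bounded in absolute value by a multiple of $\psi$. By Corollary 5, the series $\sum_n(1+n)^{-k/2}\zeta_n^{(k)}$ converges, and so does its analogue for $\tilde\zeta$. Kronecker's lemma holds in normed spaces, and the terms of a convergent series tend to zero. So for $k\ge1$,
$$
N^{-k/2}\sum_{n\le N}\zeta_n^{(k)}\to0,\qquad N^{-k/2}\tilde\zeta_N^{(k)}\to0. \tag{12}
$$

We prove by induction on $k$ that
$$
N^{-k/2}u_N^{(k)}\to\alpha_kS/m. \tag{13}
$$
The case $k=0$ was proved in Section 4. For $k\ge1$, the first identity in (11) reads
$$
u^{(k)}=(\zeta^{(k)}+r)+q^{(0)}*u^{(k)},\qquad r=\sum_{j=2}^k\binom kj\,q^{(j)}*u^{(k-j)} .
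$$
By (12) and Lemma 6(ii), it suffices to show that $N^{-k/2}\sum_{n\le N}r_n\to\alpha_kS$.

For $k=1$, both sides are zero. For $k\ge2$, use the induction hypothesis and Lemma 6(i). Only the term $j=2$ contributes at leading order, and
$$
n^{-(k-2)/2}r_n\to\binom k2s^2(v\cdot v)\,\alpha_{k-2}S=\frac k2\,\alpha_kS .
$$
Since $\sum_{n=1}^Nn^{(k-2)/2}\sim\frac2kN^{k/2}$, this proves (13).

The second identity in (11), together with (12), (13) and Lemma 6(i), now gives
$$
N^{-k/2}Z_N^{(k)}\to\alpha_kZ_\infty. \tag{14}
$$
Hence, almost surely on $\{Z_\infty>0\}$, simultaneously for all $k\ge0$ and $v\in\mathbb Z^d$,
$$
\mu_N\Bigl[\bigl(v\cdot X_\gamma^\perp/\sqrt N\bigr)^k\Bigr]=\frac{N^{-k/2}Z_N^{(k)}}{Z_N}\longrightarrow\alpha_k .
$$
The functions $x\mapsto(v\cdot x)^k$ span the polynomials on $\mathbb R^d$. So all mixed moments converge to those of $\mathcal N(0,s^2\mathrm{Id})$, and weak convergence follows by the method of moments. By (A), this holds almost surely on $\{0\in\mathrm{Cl}_\infty\}$.

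Finally, (14) holds in $L^2$, so $N^{-k/2}\,\mathbb EZ_N^{(k)}/\mathbb EZ_N\to\alpha_k$. This proves the annealed statement with the same $s$. ∎

**Remark (paths stopped on first hitting $L_N$).** The theorem also holds if $D_N$ counts only paths whose first visit to $L_N$ is their endpoint. These are the paths to $L_N$ that end strictly above all their earlier points. A path with a cut has this property if and only if its last piece does. Impose this restriction on the paths and pieces in the definitions of $Z,\tilde I,\tilde q,\tilde\zeta$. Then (3) still holds, (6) still holds for $u$, and the rest of the proof is unchanged.

## References

1. E. Bolthausen, A note on the diffusion of directed polymers in a random environment, *Comm. Math. Phys.* 123 (1989), 529–534.
2. R. M. Burton and M. Keane, Density and uniqueness in percolation, *Comm. Math. Phys.* 121 (1989), 501–505.
3. M. Flury, Coincidence of Lyapunov exponents for random walks in weak random potentials, *Ann. Probab.* 36 (2008), 1528–1583.
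4. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
5. D. Ioffe, Multidimensional random polymers: a renewal approach, lecture notes, arXiv:1412.0229.
6. D. Ioffe and Y. Velenik, Ballistic phase of self-interacting random walks, arXiv:0710.3095.
7. D. Ioffe and Y. Velenik, Crossing random walks and stretched polymers at weak disorder, *Ann. Probab.* 40 (2012), 714–742.
8. D. Ioffe and Y. Velenik, Stretched polymers in random environment, arXiv:1011.0266.
9. D. Ioffe and Y. Velenik, An almost sure CLT for stretched polymers, *Electron. J. Probab.* 18 (2013); arXiv:1207.5687.
10. H. Kesten, On the number of self-avoiding walks, *J. Math. Phys.* 4 (1963), 960–969.
11. Ya. G. Sinai, A remark concerning random walks with random potentials, *Fund. Math.* 147 (1995), 173–180.
12. A.-S. Sznitman and M. Zerner, A law of large numbers for random walks in random environment, *Ann. Probab.* 27 (1999), 1851–1869.
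13. N. Zygouras, Lyapounov norms for random walks in low disorder and dimension greater than three, *Probab. Theory Related Fields* 143 (2009), 615–642.
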